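# ASYMPTOTIC GENEALOGY OF GENERAL CRITICAL BRANCHING PROCESSES WITH A GIVEN POPULATION SIZE

Claude

*Autonomous unpublished manuscript*

We condition a critical branching process to have exactly $n$ individuals alive at a given time, and study its family tree as $n$ grows. For binary branching, Popovic found the limiting genealogy of the extant individuals and of a sparse sample of the extinct ones. We prove that the whole contour process converges, together with both genealogies, for two large classes. The first consists of all sequences of critical continuous-time Markov branching processes that satisfy the usual hypotheses for convergence to a critical compact Lévy tree. The second consists of all critical Galton–Watson processes whose offspring law is attracted to a stable law of index in $(1,2]$. The limit is a Lévy tree conditioned on its local time at one level. In particular, Popovic's Poisson limit holds for every offspring law of finite nonzero variance. The main tool is a local limit theorem for the population size that needs no second moment.

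**1. Introduction.** When a branching process serves as a neutral model for the history of a group of species, the number of living species is part of the data. The relevant family tree is therefore one conditioned on the exact size of its present population. Only part of that tree can be observed, namely the ancestry of the living species and of the few extinct ones that left fossils. One would like to know how much the law of this part depends on the details of reproduction.

Popovic [17] studied the critical binary process in continuous time, conditioned to have $n$ individuals at a time proportional to $n$. She showed that the coalescence depths of consecutive extant individuals converge to a Poisson point-process of intensity $d\ell\,d\tau/\tau^2$ ([17], Theorem 5), and extended the limit to sampled extinct individuals ([17], Theorem 9). She also made two predictions. The limit should be the same for any finite offspring variance, and the contour process should converge to a Brownian excursion conditioned on its local time at the present level. Her proofs use the Markov property of the contour and its slope, which fails for general offspring laws.

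Later work has gone in several directions. Lambert [12] showed that the coalescence depths remain independent for binary splitting trees with general lifetimes. For general offspring laws they are dependent, and Lambert and Popovic [13] described them, with an invariance principle, for an infinite standing population. Convergence of the whole tree is known under conditioning on the total progeny [1, 4], on the number of leaves [11], or on survival [5, 9]. The results on sample genealogies in [2, 7, 8] also concern conditioning on survival. These results do not cover an exact population size, an event whose probability given survival is of order $1/n$.

The probability of that event was found, for finite variance, by Kesten, Ney and Spitzer [10] and in final form by Nagaev and Vakhtel [16]. Liu and Vatutin [15] studied the number of ancestors when the population is bounded above. For infinite variance, the closest work we know is by Vatutin, Dyakonova and Khusanbaev [19]. It also concerns an upper bound on the population, rather than its exact value.

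We prove both of Popovic's predictions, and go beyond finite variance. In continuous time the offspring law may vary with $n$, and we assume only what Duquesne and Le Gall [5] assume for conditioning on survival. Every critical Lévy tree satisfying Grey's condition arises in this way. In discrete generations we treat every fixed law in a stable domain of attraction of index in $(1,2]$. For fixed laws, the limit theorem for the extant genealogy also allows the origin to lie arbitrarily far in the past. We do not treat populations much larger than is typical for their age, or general lifetime distributions.

Two ideas in the proofs are borrowed. Fourier estimates for the derivative of the generating function are used in [16]. Using a local limit theorem to compare part of a conditioned tree with a less strongly conditioned one is the method of [11, 14]. Densities of continuous-state branching processes have also been studied before; see [3]. What we add is an inequality valid for all critical generating functions, and a decomposition in which one small family of extant individuals absorbs the exact conditioning.

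There are three parts. Section 2 proves the local limit theorem (Theorem 3). Section 3 proves the main result, convergence of the conditioned contour (Theorem 6), and derives the limits of the extant genealogy (Theorems 8 and 9). Section 4 adds the sampled extinct individuals (Theorem 11).

**2. Number of extant individuals.** For each $n$, let $\mu_n$ be an offspring law with mean 1, $\mu_n(1)<1$ and generating function $f_n$. Let $\gamma_n\to\infty$. We speak of a *fixed law* when $\mu_n=\mu$ and $f_n=f$ do not depend on $n$, the function
$$\chi(\rho)=f(1-\rho)-1+\rho$$
is regularly varying at 0 with index $\alpha\in(1,2]$, and $\gamma_n=1/(n\chi(1/n))$. These are the critical laws attracted to a stable law of index $\alpha$. Finite variance $\sigma^2$ gives $\alpha=2$ and $\gamma_n\sim 2n/\sigma^2$.

We consider two models, each started from one individual.

- **(C)** Each individual lives for an Exponential(rate $\gamma_n$) time and is then replaced by a number of children with law $\mu_n$. We put $d=1$.
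- **(D)** The process is a Galton–Watson process with a fixed law, whose generations are $1/\gamma_n$ apart. We let $d$ be the greatest common divisor of the support of $\mu$. Times are rounded down to multiples of $1/\gamma_n$.

Throughout, $n$ tends to infinity through multiples of $d$. Let $Z_s$ be the population size at time $s$, and put
$$F_s(z)=\mathbf E[z^{Z_s}],\qquad Q_s=\mathbf P[Z_s>0],$$
$$v^n_s(\lambda)=n\big(1-F_s(e^{-\lambda/n})\big),\qquad \psi_n(\lambda)=n\gamma_n\big(f_n(1-\lambda/n)-1+\lambda/n\big).$$
The function $\psi_n$ is defined on the disc $|1-\lambda/n|\le1$ and is increasing on $[0,n]$. The letters $c$ and $C$ denote positive constants that do not depend on $n$.

The limit is specified by a critical branching mechanism satisfying Grey's condition:
$$\psi(\lambda)=\beta\lambda^2+\int_0^\infty(e^{-\lambda x}-1+\lambda x)\,\Lambda(dx),\qquad \int_1^\infty\frac{d\lambda}{\psi(\lambda)}<\infty,$$
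where $\beta\ge0$ and $\int(x\wedge x^2)\Lambda(dx)<\infty$. Define $v_s(\lambda)$ by $\int_{v_s(\lambda)}^\lambda dy/\psi(y)=s$, and let $\bar v_s=v_s(\infty)$. It is classical that
$$v_s(\lambda)=\int(1-e^{-\lambda x})\,\nu_s(dx)$$
for a measure $\nu_s$ on $(0,\infty)$ of total mass $\bar v_s$ and first moment 1. For $\operatorname{Re}\lambda>0$ we have
$$v_{r+s}=v_r\circ v_s,\qquad v_s'(\lambda)\psi(\lambda)=\psi(v_s(\lambda)),\qquad |v_s(\lambda)|\le |\lambda|\wedge2\bar v_s. \tag{1}$$

Our standing hypothesis is that, for all $s>0$ and $\lambda>0$,
$$v^n_s(\lambda)\to v_s(\lambda)\qquad\text{and}\qquad nQ_s\to\bar v_s. \tag{H}$$
In particular, the law of $Z_s/n$ given survival converges to $\nu_s/\bar v_s$. By monotonicity in $s$, (H) also holds along any sequence $s_n\to s$. By Vitali's theorem, the first convergence is locally uniform on $\operatorname{Re}\lambda>0$. Consequently, for $r\ge1$ and $y_n\to y>0$,
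$$n^{1-r}F^{(r)}_{s_n}(1-y_n/n)\to|v_s^{(r)}(y)|. \tag{2}$$

REMARK 1. A fixed law satisfies (H) with $\psi(\lambda)=\lambda^\alpha$, by the theorems of Zolotarev [20] for (C) and Slack [18] for (D). To state them, write $Q_s=q(\gamma_ns)$, where $q$ does not depend on $n$. Then $q$ is regularly varying at infinity, and $\chi(q(m))/q(m)\sim1/((\alpha-1)m)$. Given survival, $q(m)$ times the population at unscaled time $m$ converges to the law with Laplace transform
$$1-(1+\lambda^{1-\alpha})^{-1/(\alpha-1)}. \tag{3}$$
The process of [17], sped up by the factor $n$, is model (C) with $f(z)=(1+z^2)/2$ and $\gamma_n=2n$.

REMARK 2. Every $\psi$ as above occurs in model (C). Take $\gamma_n=\psi'(n)$ and $f_n(z)=z+\psi(n(1-z))/(n\gamma_n)$. This is a critical generating function, and $\psi_n=\psi$ on its disc.

We shall find $\mathbf P[Z_s=k]$ by Fourier inversion. The first step is to show that the size of $\psi_n(\lambda)$ is determined by $|\lambda|$, up to a universal factor.

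LEMMA 1. *If $\lambda,\lambda'$ lie in the disc on which $\psi_n$ is defined, $a\ge1$ and $|\lambda|\le a|\lambda'|$, then*
$$|\psi_n(\lambda)|\le96a^2|\psi_n(\lambda')|.$$
*The same holds for $\psi$ on the open right half-plane.*

PROOF. We factor $f_n(z)-z$ in two ways, each of which rules out cancellation. One handles large offspring numbers and the other handles small ones.

Let $|z|\le1$ and $w=1-z\neq0$. By criticality,
$$f_n(z)-z=\sum_{k\ge2}\mu_n(k)(z^k-1+kw).$$
We have $z^k-1+kw=wA_k=w^2B_k$, where
$$A_k=\sum_{j=0}^{k-1}(1-z^j),\qquad B_k=\sum_{j=0}^{k-2}(k-1-j)z^j.$$
Clearly $|A_k|\le2k$, $|B_k|\le k^2$ and $\operatorname{Re}A_k\ge0$. On the unit circle, Fejér's identity gives $2\operatorname{Re}B_k=k-1+|\sum_{j=0}^{k-2}z^j|^2$. Hence the harmonic function $\operatorname{Re}B_k$ is nonnegative on the disc.

If $k|w|>5/2$, then $\operatorname{Re}A_k\ge k-2/|w|\ge k/5$. If $k|w|\le5/2$, then $\operatorname{Re}z^j\ge1-j|w|$ gives
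$$\operatorname{Re}B_k\ge\binom k2-|w|\binom k3\ge\frac16\binom k2\ge\frac{k^2}{24}.$$
Put $M(\rho)=\sum_{k\ge2}\mu_n(k)\min(k\rho,k^2\rho^2)$. Averaging the lower bounds from the two factorizations, we obtain
$$M(|w|)/48\le|f_n(z)-z|\le2M(|w|).$$
The function $M$ is increasing and $M(a\rho)\le a^2M(\rho)$, which proves the first claim. The second follows from Remark 2, since the discs exhaust the open half-plane. □

In model (C), the forward and backward Kolmogorov equations give
$$F_s'(z)=\frac{\psi_n(n(1-F_s(z)))}{\psi_n(n(1-z))},\qquad|z|<1. \tag{4}$$
In model (D) there is a substitute for real $z\in[0,1)$. Let $z_j$ be the $j$th iterate of $f$ at $z$, and let $\Delta_j=z_{j+1}-z_j$. Convexity gives $f'(z_j)\le\Delta_{j+1}/\Delta_j\le f'(z_{j+1})$. Multiplying over $j$ yields
$$f'(z)\,\frac{\psi_n(n(1-F_s(z)))}{\psi_n(n(1-z))}\le F_s'(z)\le\frac{\psi_n(n(1-F_s(z)))}{\psi_n(n(1-z))}. \tag{5}$$

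LEMMA 2. *Fix $s_0>0$. There are constants $c\le1/\pi$, $C$ and $K$ such that, for all large $n$, all $s\ge s_0$ and $K\le|\theta|\le\pi n/d$,*
$$\big|F_s'(e^{-(1+i\theta)/n})\big|\le C\,\frac{\psi_n(nQ_{s/2})}{\psi_n(c|\theta|)}. \tag{6}$$
*Moreover, $\psi_n(nQ_{s_0/2})$ is bounded in $n$, and*
$$\lim_{A\to\infty}\limsup_{n}\int_A^n\frac{dy}{\psi_n(y)}=0. \tag{7}$$

PROOF. In continuous time we apply Lemma 1 to (4). In discrete time we first iterate $f$ until the argument is far enough inside the disc, and then use (5). Write $z=e^{-(1+i\theta)/n}$.

In model (C) we have $|1-F_s(z)|\le2Q_{s/2}$ and $n|1-z|\ge|\theta|/\pi$. Thus (6) follows from (4) and Lemma 1. The backward equation gives $\frac{d}{ds}(nQ_s)=-\psi_n(nQ_s)$, and hence
$$\int_{nQ_\delta}^n\frac{dy}{\psi_n(y)}=\delta,\qquad \delta\,\psi_n(nQ_{2\delta})\le nQ_\delta.$$
Since $nQ_\delta$ is bounded for each $\delta>0$, the other two claims follow.

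In model (D) those two claims follow from regular variation. Indeed $\psi_n(y)\to y^\alpha$, and by Karamata's theorem the integral in (7) tends to $A^{1-\alpha}/(\alpha-1)$.

For (6), take $K>\max(1,\bar v_{s_0/3})$ and put $\varphi=\theta/n$. Let $f^{\circ m}$ be the $m$th iterate of $f$. We claim that, for some $m\le\gamma_ns_0/3$,
$$|f^{\circ m}(z)|\le1-c|\varphi|. \tag{8}$$

The transform (3) decays like a negative power as $\lambda\to+\infty$. Its law therefore charges every interval $(0,\eta)$ and is not a lattice law. So the modulus of its transform is bounded away from 1 on the compact set
$$\{0\le\operatorname{Re}\lambda\le2,\ 1\le|\operatorname{Im}\lambda|\le2\},$$
and the convergence of transforms in Remark 1 is uniform there.

For $|\varphi|\le\varphi_0$, let $m$ be the least integer with $q(m)\le|\varphi|$. If $\varphi_0$ is small enough, then $m$ is large and $(1/n+i\varphi)/q(m)$ belongs to this compact set. Splitting according to survival gives $|f^{\circ m}(z)|\le1-q(m)+\kappa q(m)$ for a constant $\kappa<1$. This proves (8). Our choice of $K$ gives $Q_{s_0/3}\le K/n\le|\varphi|$, so $m\le\gamma_ns_0/3$.

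For $\varphi_0\le|\varphi|\le\pi/d$, take $m=1$. Since $\mu(0)>0$, the equality $|f(z)|=1$ on the closed disc forces $z^d=1$. So (8) holds by compactness.

Finally, $|(f^{\circ m})'|\le1$ on the disc, so the chain rule gives $|F_s'(z)|\le F'_{s-m/\gamma_n}(1-c|\varphi|)$. The upper bound in (5) now gives (6). □

THEOREM 3. (a) *The measure $\nu_s$ has a continuous, strictly positive density on $(0,\infty)$, given by*
$$g_s(x)=\frac1{2\pi x}\int_{\mathbb R}e^{(1+i\theta)x}v_s'(1+i\theta)\,d\theta. \tag{9}$$
*If $s_n\to s\in(0,\infty)$ and $A<\infty$, then, uniformly over positive multiples $k\le An$ of $d$,*
$$\frac{kn}d\,\mathbf P[Z_{s_n}=k]-\frac kn\,g_s\Big(\frac kn\Big)\to0.$$

(b) *For a fixed law and any $s_n\to\infty$,*
$$\mathbf P[Z_{s_n}=n]\sim\frac{d\,\psi_n(nQ_{s_n})}{\Gamma(\alpha)\,n^2}.$$

PROOF. Both parts follow by inverting the transform of the size-biased law, with Lemma 2 controlling the high frequencies.

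By (1) and Lemma 1, $|v_s'(\lambda)|\le C\psi(\bar v_s)/\psi(|\lambda|)$. This is integrable along $\operatorname{Re}\lambda=1$ by Grey's condition. Since $v_s'$ is the Laplace transform of $x\nu_s(dx)$, formula (9) defines a continuous density of $\nu_s$. Note that $xg_s(x)$ is bounded on bounded intervals.

Similarly $(v^n_s)'(\lambda)=\sum_kk\mathbf P[Z_s=k]e^{-\lambda k/n}$, where only multiples of $d$ contribute. For such $k$,
$$\frac{kn}d\,\mathbf P[Z_s=k]=\frac1{2\pi}\int_{-\pi n/d}^{\pi n/d}e^{(1+i\theta)k/n}(v^n_s)'(1+i\theta)\,d\theta. \tag{10}$$
Locally uniform convergence and Lemma 2 give
$$\int_{\mathbb R}\big|\mathbb 1_{\{|\theta|\le\pi n/d\}}(v^n_{s_n})'(1+i\theta)-v_s'(1+i\theta)\big|\,d\theta\to0. \tag{11}$$
This proves the convergence in (a).

For positivity, fix $\varepsilon\in(0,s)$. Expanding $v_s=v_{s-\varepsilon}\circ v_\varepsilon$ in powers of $\bar v_\varepsilon-v_\varepsilon(\lambda)$ gives
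$$\nu_s=\sum_{r\ge1}\frac{|v^{(r)}_{s-\varepsilon}(\bar v_\varepsilon)|}{r!}\,\nu_\varepsilon^{*r},$$
and every coefficient is positive. By (1), $v_\varepsilon'(\lambda)\ge c\lambda^{-2}$ for real $\lambda\ge1$. So the open set $U=\{g_\varepsilon>0\}$ has infimum 0.

Given $x>0$, choose $(a,b)\subset U$ with $b<x$, and $y\in U$ with $y<b-a$. Then $x-jy\in(a,b)$ for some $j\ge1$. It follows that $g_\varepsilon^{*(j+1)}$ is bounded away from 0 near $x$, so $g_s(x)>0$.

For (b), put $G_n=(v^n_{s_n})'/\psi_n(nQ_{s_n})$. Given real $\lambda>0$, choose $h$ with $\bar v_h<\lambda$. For large $n$,
$$Q_{s_n+h}\le1-F_{s_n}(e^{-\lambda/n})\le Q_{s_n}.$$
Regular variation of $q$ gives $Q_{s_n+h}\sim Q_{s_n}$ and $Q_{s_n/2}\le CQ_{s_n}$. By (4) or (5), and regular variation of $\chi$, we get $G_n(\lambda)\to\lambda^{-\alpha}$. Since $|G_n(\lambda)|\le G_n(\operatorname{Re}\lambda)$, this convergence is locally uniform on the open right half-plane.

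Lemmas 1 and 2 give $|G_n(1+i\theta)|\le C/\psi_n(c|\theta|)$ for $K\le|\theta|\le\pi n/d$. By (7), we may divide (10), with $k=n$, by $\psi_n(nQ_{s_n})$ and pass to the limit. The result is
$$\frac1{2\pi}\int_{\mathbb R} e^{1+i\theta}(1+i\theta)^{-\alpha}\,d\theta=\frac1{\Gamma(\alpha)}.\qquad\square$$

REMARK 3. For a Galton–Watson process, part (b) says that generation $m$ has size $n$ with probability asymptotic to
$$\frac{d\,\chi(q(m))}{\Gamma(\alpha)\,n^2\chi(1/n)}$$
whenever $n\to\infty$ and $nq(m)\to0$. This is a local form of Theorem 1 of [19]. It includes the case $\alpha=2$ with infinite variance, which is excluded there. Together, parts (a) and (b) extend the theorem of [16] to all fixed laws.

**3. Genealogy of the extant population.** Let $t_n\to t\in(0,\infty)$, and call an individual *extant* if it is alive at time $t_n$. We write
$$\mathbf P_*=\mathbf P[\,\cdot\mid Z_{t_n}>0],\qquad \mathbf P_k=\mathbf P[\,\cdot\mid Z_{t_n}=k].$$
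Both refer to the $n$th process. Our object of study is its family tree under $\mathbf P_n$.

We regard the family tree as a planar tree whose edge-lengths measure time, and traverse it in depth-first order at speed $2n$. Let $\zeta^n$ be the duration of the traversal. Let $\mathcal C^n(u)$ be the height at time $u$, with $\mathcal C^n=0$ after $\zeta^n$. Let $nL^n(u)$ be the number of points at height $t_n$ visited by time $u$.

We study $X^n=(\zeta^n,\mathcal C^n,L^n)$ in $\mathbb R_+\times D(\mathbb R_+,\mathbb R^2)$, with the Skorokhod topology. We use a metric for this topology that is dominated by
$$\|X-X'\|=|\zeta-\zeta'|+\sup|\mathcal C-\mathcal C'|+\sup|L-L'|.$$
All our paths are constant after their duration, so convergence to a continuous limit is convergence for $\|\cdot\|$.

We need two results of Duquesne and Le Gall. The first describes the limit ([5], Sections 1.3 and 1.4). The $\psi$-Lévy tree is coded by a continuous excursion $H$, of duration $\zeta$, under a $\sigma$-finite measure $\mathbf N$ with $\mathbf N[\sup H>s]=\bar v_s$. Under $\mathbf N_*=\mathbf N[\,\cdot\mid\sup H>t]$, the path $H$ spends zero time at any given positive level. As $\eta\to0$, the functions
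$$J_\eta(u)=\frac1\eta\int_0^u\mathbb 1_{\{t<H(r)\le t+\eta\}}\,dr$$
converge uniformly in probability to the continuous *local time* $L$ at level $t$. The law of $L(\infty)$ is $\nu_t/\bar v_t$. We write $X=(\zeta,H,L)$. When $\psi(\lambda)=\lambda^2$, we have $H(u)=\mathcal B(2u)$ for a Brownian excursion $\mathcal B$, and the local time is normalized as in [17].

The second result applies to any sequence of critical Galton–Watson trees satisfying (H), even with offspring laws that vary with $n$. Conditioned to reach height $t$, their durations and contours converge jointly in law to $(\zeta,H)$ under $\mathbf N_*$ ([5], Corollary 2.5.1, and Proposition 2.5.2 with its proof). The hypotheses in [5] are that the rescaled population started from $n$ individuals converges, and that its probability of extinction by each positive time stays bounded away from 0. These follow from (H), the former by Grimvall's theorem [6].

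LEMMA 4. *The law of $X^n$ under $\mathbf P_*$ converges to the law of $X$ under $\mathbf N_*$. Further, define $J^n_\eta$ like $J_\eta$, with $\mathcal C^n$ and $t_n$ in place of $H$ and $t$. Then for every $a>0$,*
$$\lim_{\eta\to0}\limsup_n\mathbf P_*\big[\sup|J^n_\eta-L^n|>a\big]=0, \tag{12}$$
*and the same holds under $\mathbf P_n$.*

PROOF. We first obtain convergence of $(\zeta^n,\mathcal C^n)$, and then recover $L^n$ from the time spent just above the present level.

In model (D), apply the quoted theorem at a level below $t$, and condition further on $\sup\mathcal C^n\ge t_n$. This is legitimate because $\mathbf N[\sup H=t]=0$.

In model (C), observe the process at the multiples of $1/m$. This gives a critical Galton–Watson tree with edges of length $1/m$. For fixed $n$ the original tree is finite. So, as $m\to\infty$, the duration and contour of the observed tree converge a.s. to $(\zeta^n,\mathcal C^n)$, uniformly, and the two survival events eventually agree. Choose $m_n\to\infty$ so fast that these errors vanish in probability under the conditioning. The observed trees satisfy (H), so the preceding argument applies to them.

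Under either $\mathbf P_*$ or $\mathbf P_n$, given the tree up to height $t_n$, the subtrees above that height are independent unconditioned trees. Extend them to an infinite i.i.d. sequence. Let $\eta V_j$ be the length of the part of the $j$th subtree within distance $\eta$ of its root. By criticality $\mathbf E[V_j]=1$. When $L^n(u)=i/n$, the number $nJ^n_\eta(u)$ lies between $\sum_{j<i}V_j$ and $\sum_{j\le i}V_j$.

Fix an integer $A$, and let $nW^n_s$ be the population at time $s$ descended from $An$ individuals. The process $|W^n-A|$ is a submartingale. Doob's inequality for the partial sums of the $V_j-1$ therefore gives, for large $n$,
$$a\,\mathbf P\Big[\max_{i\le An}\Big|\frac1n\sum_{j\le i}(V_j-1)\Big|>a\Big]\le\mathbf E|W^n_{2\eta}-A|=2\,\mathbf E(A-W^n_{2\eta})^+.$$
By (H), $W^n_{2\eta}$ converges to the law with Laplace transform $e^{-Av_{2\eta}(\lambda)}$. This law concentrates at $A$ as $\eta\to0$. Since $Z_{t_n}/n$ is tight under both measures, (12) follows.

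Finally, $H$ spends no time at the levels $t$ and $t+\eta$. Hence $(\zeta^n,\mathcal C^n,J^n_\eta)$ converges in law to $(\zeta,H,J_\eta)$ under $\mathbf P_*$. Letting $\eta\to0$ and using (12) completes the proof. □

To pass from $\mathbf P_*$ to $\mathbf P_n$, we group the extant individuals into families. Fix $\varepsilon\in(0,t)$. Let $R$ be the number of points at height $t_n-\varepsilon$ that have extant descendants. Let $S_1,\dots,S_R$ be the full subtrees above these points, in planar order, and let $Y_i$ be the number of extant individuals in $S_i$.

DEFINITION 4. The *pruned tree* $\mathcal T^-$ is obtained from the family tree by deleting $S_R$ and marking the point at which it was attached.

Under $\mathbf P_*$, the branching property shows that, given $R$, the $S_i$ are independent copies of the tree conditioned on $Z_\varepsilon>0$. It also shows that $S_R$ is independent of $\mathcal T^-$. Under $\mathbf P_k$, the $S_i$ are still exchangeable given $R$.

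Below, $k$ ranges over the multiples of $d$ in $[n/2,2n]$, and $\overline{\lim}$ stands for $\limsup_n\max_k$. By Theorem 3, $\mathbf P[Z_{t_n}=k]\ge cn^{-2}$ in this range for large $n$.

LEMMA 5. (a) *We have $\lim_{\varepsilon\to0}\overline{\lim}\,\mathbf E_k[2^{-R}]=0$.*

*For each fixed $\varepsilon$, the following also hold.*

(b) *We have $\lim_{\eta\to0}\overline{\lim}\,\mathbf P_k[Y_R\le\eta n]=0$.*

(c) *For each $\eta>0$ there is $C_\eta$ such that, for large $n$, all $k$ and all events $E$ determined by $\mathcal T^-$,*
$$\mathbf P_k[E]\le C_\eta\mathbf P_*[E]+\mathbf P_k[Y_R\le\eta n].$$

(d) *With the supremum taken over the same events,*
$$\lim_{\delta\to0}\limsup_n\max_{|k-n|\le\delta n}\sup_E\big|\mathbf P_n[E]-\mathbf P_k[E]\big|=0.$$

PROOF. Part (a) is another Fourier inversion. The other parts come from applying Theorem 3 to a single family.

We have
$$\mathbf E[2^{-R}z^{Z_{t_n}}]=F_{t_n-\varepsilon}\big(\tfrac12F_\varepsilon(0)+\tfrac12F_\varepsilon(z)\big),$$
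and the argument on the right has modulus at most $1-Q_\varepsilon/2$. Differentiating and inverting as in (10) gives
$$\frac{kn}d\,\mathbf E[2^{-R};Z_{t_n}=k]\le F'_{t_n-\varepsilon}(1-Q_\varepsilon/2)\int_{-\pi n/d}^{\pi n/d}|(v^n_\varepsilon)'(1+i\theta)|\,d\theta.$$
By (2) and (11), the right side tends to $v'_{t-\varepsilon}(\bar v_\varepsilon/2)\int|v_\varepsilon'(1+i\theta)|\,d\theta$. By (1) and Lemma 1, this is at most a universal constant times
$$\psi(\bar v_{t-\varepsilon})\int_{\mathbb R}\frac{|\psi(v_\varepsilon(1+i\theta))|}{\psi(\bar v_\varepsilon)}\,\frac{d\theta}{|\psi(1+i\theta)|}.$$
The first fraction is uniformly bounded, again by (1) and Lemma 1. For each $\theta$ it tends to 0 with $\varepsilon$, because $|v_\varepsilon(\lambda)|\le|\lambda|$ and $\bar v_\varepsilon\to\infty$. Dominated convergence proves (a).

Let $Y,Y_1',Y_2',\dots$ be independent, with the law of $Z_\varepsilon$ given survival. Theorem 3 gives $j\,\mathbf P[Y=j]\le C$ for $j\le2n$. By symmetry, for $1\le m\le2n$,
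$$\mathbf P[Y_1'+\dots+Y_r'=m]=\frac rm\,\mathbf E[Y_1';\,Y_1'+\dots+Y_r'=m]\le\frac{Cr}m.$$
If $\eta\le1/4$, $Y_R\le\eta n$ and $Z_{t_n}=k$, then the other families contain at least $n/4$ extant individuals. Hence
$$\mathbf P[Y_R\le\eta n,\ Z_{t_n}=k]\le\frac{4C}n\,\mathbf E[R]\,\mathbf P[Y\le\eta n].$$
Here $\mathbf E[R]=Q_\varepsilon=O(1/n)$ and $\mathbf P[Y\le\eta n]\to\nu_\varepsilon((0,\eta])/\bar v_\varepsilon$. This proves (b).

Let $j$ be the number of extant individuals in $\mathcal T^-$, which is a multiple of $d$. The law of $\mathcal T^-$ under $\mathbf P_k$ has density
$$D_k(j)=\frac{\mathbf P[Y=k-j]}{\mathbf P_*[Z_{t_n}=k]}$$
with respect to its law under $\mathbf P_*$. By Theorem 3, uniformly on $k-j\ge\eta n/2$,
$$D_k(j)=\frac{\bar v_t\,g_\varepsilon((k-j)/n)}{\bar v_\varepsilon\,g_t(k/n)}+o(1).$$
The main term is bounded and uniformly continuous in $(j/n,k/n)$ on this range. Boundedness gives (c). For (d), use
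$$\mathbf P_n[E]-\mathbf P_k[E]\le\mathbf P_n[Y_R\le\eta n]+\max_{j<(1-\eta)n}|D_n(j)-D_k(j)|,$$
and the same bound for the complement of $E$. Let $n\to\infty$, then $\delta\to0$, then $\eta\to0$. □

We can now prove the main result.

THEOREM 6. *As $\delta\to0$, the laws of $X$ under $\mathbf N[\,\cdot\mid|L(\infty)-1|\le\delta]$ converge weakly to a probability law $\mathbf N_{t,1}$, which depends only on $\psi$ and $t$. In either model, if (H) holds and $t_n\to t\in(0,\infty)$, then*
$$\text{the law of }X^n\text{ given }Z_{t_n}=n\ \Longrightarrow\ \mathbf N_{t,1}.$$
*Under $\mathbf N_{t,1}$, the paths $H$ and $L$ are continuous and $L(\infty)=1$. The path $H$ spends zero time at any given positive level, and $J_\eta\to L$ uniformly in probability.*

PROOF. By Lemma 5(d), the pruned tree hardly changes when the population is moved from $n$ to a nearby value. We use exchangeability to show that the deleted family is negligible. The exact conditioning can then be replaced by conditioning on a window, to which Lemma 4 applies.

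Encode the pruned tree by the triple $X^-$. Encode $S_i$ by $X^{(i)}$, with heights measured from its root and with duration $\zeta^{(i)}$. Put
$$\omega(X,h)=\sup_{|u-u'|\le h}|\mathcal C(u)-\mathcal C(u')|+\sup_{|u-u'|\le h}|L(u)-L(u')|.$$
The paths of $X^n$ are obtained by inserting the increments of $X^{(R)}$ into those of $X^-$. Therefore
$$\omega(X^-,h)\le2\omega(X^n,h),\qquad \omega(X^n,h)\le\omega(X^-,h)+\omega(X^{(R)},h),$$
$$\|X^n-X^-\|\le\zeta^{(R)}+\omega(X^n,\zeta^{(R)}). \tag{13}$$

We first prove tightness. On $\{R\ge2\}$, the triples $X^{(R)}$ and $X^{(1)}$ have the same law, and $\omega(X^{(1)},h)\le\omega(X^-,h)$. Together with Lemma 5(c), this gives
$$\begin{aligned}\mathbf P_k[\omega(X^n,h)>2a]&\le\mathbf P_k[R=1]+2\mathbf P_k[\omega(X^-,h)>a]\\&\le\mathbf P_k[R=1]+2C_\eta\mathbf P_*[\omega(X^n,h)>a/2]+2\mathbf P_k[Y_R\le\eta n].\end{aligned}$$
Take $\overline{\lim}$, and then let $h$, $\eta$ and $\varepsilon$ tend to 0 in that order. The right side vanishes by Lemmas 4 and 5. The same argument applies to the durations, since $\zeta^n=\zeta^-+\zeta^{(R)}$, and $\zeta^{(1)}\le\zeta^-$ when $R\ge2$. Thus, for every $a>0$,
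$$\lim_{h\to0}\overline{\lim}\,\mathbf P_k[\omega(X^n,h)>a]=0,\qquad\lim_{A\to\infty}\overline{\lim}\,\mathbf P_k[\zeta^n>A]=0. \tag{14}$$
In particular, $X^n$ is tight under $\mathbf P_n$, and its limit points have continuous paths.

Next, exchangeability gives
$$\mathbf E_k\Big[\frac{\zeta^{(R)}}{\zeta^n}\Big]\le\mathbf E_k\Big[\frac{\zeta^{(R)}}{\zeta^{(1)}+\dots+\zeta^{(R)}}\Big]=\mathbf E_k\Big[\frac1R\Big].$$
Lemma 5(a), (13) and (14) now imply that, for every $a>0$,
$$\lim_{\varepsilon\to0}\overline{\lim}\,\mathbf P_k\big[\|X^n-X^-\|>a\big]=0. \tag{15}$$

Let $\Phi$ be bounded and Lipschitz. Choose $\varepsilon$ by (15), and then apply Lemma 5(d) to $\Phi(X^-)$. This shows that
$$e(\delta):=\limsup_n\max_{|k-n|\le\delta n}\big|\mathbf E_n\Phi(X^n)-\mathbf E_k\Phi(X^n)\big|\to0\qquad\text{as }\delta\to0.$$
The measure $\mathbf P[\,\cdot\mid|Z_{t_n}-n|\le\delta n]$ is a mixture of the measures $\mathbf P_k$ in this maximum. Since $\nu_t$ has a positive density, Lemma 4 gives
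$$\limsup_n\Big|\mathbf E_n\Phi(X^n)-\mathbf N\big[\Phi(X)\,\big|\,|L(\infty)-1|\le\delta\big]\Big|\le e(\delta).$$
Hence the first term converges as $n\to\infty$, the second converges as $\delta\to0$, and the limits agree. With tightness, this proves both weak convergences. Clearly $L(\infty)=1$ in the limit.

Finally, fix a level $s>0$. For $h<s$, let $O_h(X^n)$ be the time that $\mathcal C^n$ spends in $(s-h,s+h)$. Then
$$O_h(X^-)\le O_h(X^n)\le O_h(X^-)+\zeta^{(R)}.$$
Lemma 4 gives $\lim_{h\to0}\limsup_n\mathbf P_*[O_h(X^n)>a]=0$ for every $a>0$. By Lemma 5(b), (c) and (15), the same holds under $\mathbf P_n$. Since $O_h$ is lower semicontinuous, $H$ spends zero time at level $s$ under $\mathbf N_{t,1}$.

Applying this to $s=t$ and $s=t+\eta$, we may pass to the limit in (12) under $\mathbf P_n$. This proves the last assertion. □

We now extract the genealogy. As in [17], it is encoded by the depths at which consecutive extant individuals coalesce.

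DEFINITION 5. For $1\le i\le n-1$, let $\tau^n_i=t_n-\min\{\mathcal C^n(u):L^n(u)=i/n\}$. For $0<\ell<1$, let $\tau(\ell)=t-\min\{H(u):L(u)=\ell\}$ under $\mathbf N_{t,1}$. The *genealogical point-process* and its continuum version are
$$\Pi^n=\{(i/n,\tau^n_i):1\le i\le n-1\},\qquad\pi_t=\{(\ell,\tau(\ell)):0<\ell<1,\ \tau(\ell)>0\}.$$
We regard them as point measures on $[0,1]\times(0,\infty]$, with the vague topology.

Uniform convergence of $X^n$ alone would allow two deep points of $\Pi^n$ to merge in the limit. The next lemma excludes this.

LEMMA 7. (a) *For each $\varepsilon\in(0,t)$, the variables $n/\min_iY_i$ are tight under $\mathbf P_n$.*

(b) *Take a deterministic sequence of trees with $\|X^n-X\|\to0$, where $X$ has continuous paths. Suppose that $n/\min_iY_i$ is bounded for each $\varepsilon=t/2,t/3,\dots$. If $u_n\to u$ and $u_n'\to u'$, with $H(u)<t$, $H(u')<t$ and $L(u)=L(u')$, then $L^n(u_n)=L^n(u_n')$ for all large $n$.*

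PROOF. The variable $R$ is determined by $\mathcal T^-$, and $\mathbf E_*[R]=Q_\varepsilon/Q_{t_n}$ is bounded. So $R$ is tight under $\mathbf P_n$, by Lemma 5(b) and (c). Exchangeability gives
$$\mathbf P_n[\min_iY_i\le\eta n]\le\mathbf P_n[R>r]+r\,\mathbf P_n[Y_R\le\eta n],$$
and (a) follows from Lemma 5(b).

For (b), choose one of the given $\varepsilon$ with $H(u),H(u')<t-\varepsilon$. For large $n$, the traversal is outside all the $S_i$ at times $u_n$ and $u_n'$. Thus $nL^n(u_n)$ and $nL^n(u_n')$ are partial sums of $Y_1,\dots,Y_R$. Their difference is $o(n)$, so it is eventually zero. □

THEOREM 8. *Under the hypotheses of Theorem 6, the following hold given $Z_{t_n}=n$.*

(a) *$\Pi^n\Longrightarrow\pi_t$, jointly with $X^n\Longrightarrow X$.*

(b) *For each $\varepsilon\in(0,t)$, the vector of family sizes $(Y_1,\dots,Y_R)/n$ converges in law. On the simplex $y_1+\dots+y_r=1$, the limit law is*
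$$\frac{|v^{(r)}_{t-\varepsilon}(\bar v_\varepsilon)|}{r!\,g_t(1)}\,\prod_{i=1}^rg_\varepsilon(y_i)\;dy_1\cdots dy_{r-1},\qquad r\ge1.$$

(c) *If $\psi(\lambda)=\lambda^2$, and in particular for every fixed law of finite variance, then $\pi_t$ is a Poisson point-process on $[0,1]\times(0,t)$ with intensity $d\ell\,d\tau/\tau^2$.*

PROOF. For (a), we match the deep points of $\Pi^n$ with those of $\pi_t$. It suffices to find a convergent subsequence within each subsequence. By Theorem 6, Lemma 7(a) and Skorokhod's representation, we may thus assume that the hypotheses of Lemma 7(b) hold a.s.

Suppose that $(i_n/n,\tau^n_{i_n})\to(\ell,a)$ along a subsequence, with $a>0$. Let $u_n$ attain the minimum that defines $\tau^n_{i_n}$. Any limit point $u$ of $(u_n)$ has $L(u)=\ell$ and $H(u)=t-a$. Lemma 7(b), applied with $u_n'=0$ or $u_n'=\zeta^n$, excludes $\ell=0$ and $\ell=1$. Hence $0<\ell<1$ and $a\le\tau(\ell)$.

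Conversely, let $(\ell,\tau(\ell))\in\pi_t$, with the minimum attained at $u^*$. Put $i_n^*=nL^n(u^*)$. Then $i_n^*/n\to\ell$ and
$$\tau^n_{i_n^*}\ge t_n-\mathcal C^n(u^*)\to\tau(\ell).$$
By the preceding paragraph, $\tau^n_{i_n^*}\to\tau(\ell)$. By Lemma 7(b), any sequence $i_n$ as in that paragraph, with the same $\ell$, eventually equals $i_n^*$. So each point of $\pi_t$ is the limit of exactly one point of $\Pi^n$, and there are no other limit points of positive depth. This proves (a).

For positive integers $k_1,\dots,k_r$, the branching property gives
$$\mathbf P[R=r,\ Y_1=k_1,\dots,Y_r=k_r]=\frac{F^{(r)}_{t_n-\varepsilon}(1-Q_\varepsilon)}{r!}\prod_{i=1}^r\mathbf P[Z_\varepsilon=k_i].$$
Take multiples $k_i$ of $d$ with sum $n$, and divide by $\mathbf P[Z_{t_n}=n]$. By (2) and Theorem 3, the result is asymptotic to $(d/n)^{r-1}$ times the stated density, uniformly when all $k_i\ge\eta n$. Lemma 7(a) shows that no mass is lost as $\eta\to0$. This proves (b).

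The law of $\pi_t$ depends only on $\psi$ and $t$. For $\psi(\lambda)=\lambda^2$ we may therefore compute it from the binary process of Remark 1. For that process it is the stated Poisson law, by Lemma 4 and Theorem 5 of [17]. □

For a fixed law we can also let the origin recede to infinity, at any speed.

THEOREM 9. *Let $\psi(\lambda)=\lambda^\alpha$. As $h\to\infty$, the law of $\pi_h$ converges in total variation to the law of a point-process $\pi_\infty$. For a fixed law of index $\alpha$ in either model, and any $t_n\to\infty$, we have $\Pi^n\Longrightarrow\pi_\infty$ given $Z_{t_n}=n$. If $\alpha=2$, then $\pi_\infty$ is Poisson on $[0,1]\times(0,\infty)$ with intensity $d\ell\,d\tau/\tau^2$.*

PROOF. We show that, with high probability, all extant individuals have one ancestor at a large fixed depth. Theorem 8 then applies to the subtree of that ancestor.

Define $R$ with $\varepsilon=h$. Then
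$$\mathbf P_n[R=1]=\frac{F'_{t_n-h}(1-Q_h)\,\mathbf P[Z_h=n]}{\mathbf P[Z_{t_n}=n]}.$$
By (4) or (5), $F'_{t_n-h}(1-Q_h)\sim\psi_n(nQ_{t_n})/\bar v_h^{\,\alpha}$. Both parts of Theorem 3 now give
$$\mathbf P_n[R=1]\to\kappa(h):=\frac{\Gamma(\alpha)g_h(1)}{\bar v_h^{\,\alpha}}=\frac{\Gamma(\alpha)}{2\pi}\int_{\mathbb R}\frac{e^{1+i\theta}}{(1+i\theta)^\alpha}\Big(\frac{v_h(1+i\theta)}{\bar v_h}\Big)^\alpha d\theta.$$
Here $v_h(\lambda)=(\lambda^{1-\alpha}+(\alpha-1)h)^{-1/(\alpha-1)}$. So the ratio in the integral tends to 1 as $h\to\infty$, and its modulus is at most 2. Hence $\kappa(h)\to1$.

Given $R=1$ and $Z_{t_n}=n$, the process $\Pi^n$ has exactly the law of the genealogical point-process at time $h$ given $Z_h=n$. The total variation distance between that law and the law of $\Pi^n$ under $\mathbf P_n$ is thus at most $1-\kappa(h)+o(1)$.

By Theorem 8 and lower semicontinuity of this distance, the laws of $\pi_h$ and $\pi_{h'}$ are within $2-\kappa(h)-\kappa(h')$ of each other. They therefore converge in total variation. Letting $n\to\infty$ and then $h\to\infty$ gives $\Pi^n\Longrightarrow\pi_\infty$. The last assertion follows from Theorem 8(c). □

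**4. Genealogy of the fossil record.** We return to $t_n\to t\in(0,\infty)$. A leaf of the family tree below height $t_n$ is the end of an extinct line. We record each such leaf independently with probability $p_n$, and call the recorded leaves *fossils*. In the binary case this is the sampling of [17]. The *sampled history* is the subtree spanned by the root, the points at height $t_n$ and the fossils.

To describe it, we list the position of each fossil and the heights at which it separates from its neighbours. For a triple $(\zeta,\mathcal C,L)$ and $u\le\zeta$, put
$$m^-(u)=\inf\{\mathcal C(r):0\le r\le u,\ L(r)=L(u)\},$$
$$m^+(u)=\inf\{\mathcal C(r):u\le r\le\zeta,\ L(r)=L(u)\}.$$
The *record* of times $u_1<\dots<u_M$ is the finite sequence
$$\Big(L(u_j),\ \mathcal C(u_j),\ m^-(u_j),\ m^+(u_j),\ \min_{[u_j,u_{j+1}]}\mathcal C\Big)_{1\le j\le M},\qquad u_{M+1}=\zeta.$$
Records converge when their lengths eventually agree and their entries converge.

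DEFINITION 6. The *historical process* $\Xi^n$ consists of $\Pi^n$ and the record, for $X^n$, of the times at which the fossils are visited. Its continuum version $\xi^p_t$ consists of $\pi_t$ and the record, for $X$ under $\mathbf N_{t,1}$, of the points of a Poisson process of rate $p$ on $\{u\le\zeta:H(u)<t\}$.

These data give the heights of all leaves of the sampled history, and of the branch-points between consecutive leaves. They therefore determine it as a planar tree with edge-lengths. In particular, the $j$th fossil joins the extant genealogy at height $\max(m^-(u_j),m^+(u_j))$.

The right scale for $p_n$ is set by the number of leaves. Put $b_n=n\gamma_n\mu_n(0)$, and let $b_nK^n(u)$ be the number of leaves visited by time $u$.

LEMMA 10. *We have $b_n\ge n$ for large $n$, and $\sup_{u\le\zeta^n}|K^n(u)-u|\to0$ in probability under $\mathbf P_n$.*

PROOF. We show that deviations in the leaf count are exponentially unlikely, whereas the conditioning has polynomial cost.

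In model (D), $\gamma_n\mu(0)\to\infty$. In model (C), following first children gives $Q_1\ge e^{-\gamma_n\mu_n(0)}$, and $Q_1\to0$. In both cases $b_n/n\to\infty$.

Regard the unconditioned tree as the first in an infinite i.i.d. forest. Parametrize the depth-first traversal of the forest by the total length covered upward. At contour time $u\le\zeta^n$, this length is $nu+\mathcal C^n(u)/2$. In model (C), the leaves form a Poisson process of rate $\gamma_n\mu_n(0)$ in this parameter. In model (D), successive edges have length $1/\gamma_n$ and end in leaves independently with probability $\mu(0)$.

Let $N(y)$ count the leaves met in the first $y$ units of length. For fixed $a,A>0$ and large $n$, the maximal form of Chernoff's bound gives
$$\mathbf P\Big[\sup_{y\le A}|N(ny)/b_n-y|>a\Big]\le2e^{-cb_n}.$$
This remains negligible after division by $\mathbf P[Z_{t_n}=n]\ge cn^{-2}$. By Theorem 6, both $\zeta^n$ and $\sup\mathcal C^n$ are tight under $\mathbf P_n$, and the claim follows. □

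THEOREM 11. *In either model, suppose that (H) holds, $t_n\to t\in(0,\infty)$ and $b_np_n\to p\in[0,\infty)$. Then, given $Z_{t_n}=n$,*
$$(X^n,\Xi^n)\Longrightarrow(X,\xi^p_t),$$
*where $X$ has law $\mathbf N_{t,1}$.*

PROOF. We first show that the times of the fossils converge, and then that their records do.

Mark each positive integer with probability $p_n$, independently of one another and of the tree. The fossils are the leaves below height $t_n$ whose rank in the traversal is marked. The marked integers, divided by $b_n$, converge to a Poisson process of rate $p$ independent of $X$.

As in the proof of Theorem 8, we pass to a subsequence and use Skorokhod's representation. We may assume that this convergence, the convergence in Lemma 10 and the hypotheses of Lemma 7(b) all hold a.s. In particular $\Pi^n\to\pi_t$.

Almost surely no Poisson point equals $\zeta$. By Theorem 6, none lies in $\{H=t\}$. Lemma 10 therefore shows that the number of fossils is eventually the number $M$ of Poisson points in $\{u\le\zeta:H(u)<t\}$, and that their times $u^n_j$ converge to those points $u_j$. The first, second and fifth entries of the record converge by uniform convergence of the paths.

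Write $m_n^\pm$ for the functions $m^\pm$ defined from $X^n$. If $r_n\le u^n_j$ and $L^n(r_n)=L^n(u^n_j)$, then every limit point $r$ of $(r_n)$ satisfies $r\le u_j$ and $L(r)=L(u_j)$. Hence $\liminf m^-_n(u^n_j)\ge m^-(u_j)$.

Conversely, let $r^*$ attain $m^-(u_j)$, and put $r_n=r^*\wedge u^n_j$. Since $H(r^*)\le H(u_j)<t$, Lemma 7(b) gives $L^n(r_n)=L^n(u^n_j)$ for large $n$. Thus
$$\limsup_n m^-_n(u^n_j)\le H(r^*)=m^-(u_j).$$
The proof for $m^+$ is the same, with $r_n=(r^*\vee u^n_j)\wedge\zeta^n$. □

REMARK 7. For the binary process $b_n=n^2$, so the condition on the sampling is $n^2p_n\to p$. Theorem 9 of [17] is printed with $np_n\to p$. That normalization needs correcting: for $p>0$, Lemma 10 shows that it makes the number of fossils tend to infinity. Since $H(u)=\mathcal B(2u)$ in this case, our limit is built from a conditioned Brownian excursion sampled at rate $p/2$, as in [17]. Theorem 11 gives the same limit for every fixed law of finite variance $\sigma^2$, provided that $2\mu(0)n^2p_n/\sigma^2\to p$.
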